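\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{OPTIMAL HIGGS MASS BOUNDS FROM SPONTANEOUS CP VIOLATION IN THE NMSSM AND ITS EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive upper bounds on the lightest neutral and charged Higgs masses in any renormalizable model of doublets and singlets which breaks CP spontaneously. They hold for all phases and all quadratic and cubic couplings, and do not depend on the number of fields. The charged bound has the best possible constant, and we determine when the neutral bound is saturated. In the general NMSSM the bounds replace limits previously drawn from numerical scans, and we construct global minima which approach the neutral bound at small phases.
\end{abstract}

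\section{Small CP violating phases}

A Higgs sector with spontaneous CP violation (SCPV) faces two tests. Its phases must respect the limits on electric dipole moments, and its extra scalars must have escaped detection. Small phases help with the first test, but they bring the two CP conjugate vacua close together, and a light particle results.

In the Minimal Supersymmetric Standard Model, SCPV needs radiative corrections and comes with a light boson~\cite{Pom1}, as the Georgi--Pais theorem~\cite{GP} requires. The situation is similar in the Next to Minimal model (NMSSM) with a $Z_3$ symmetry~\cite{Romao,Babu}. Without $Z_3$, SCPV occurs at tree level~\cite{Pom2}. Davies, Froggatt and Usai~\cite{DFU1} scanned this model, found a neutral Higgs below 3~GeV for phases near 0.01, and explained it by a leading order Taylor expansion. Their later scans~\cite{DFU2} gave the empirical rule
\begin{equation}\label{rule}
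m_h\lesssim 500\ \text{GeV}\times\min(\theta_1,\theta_3),
\end{equation}
where $\theta_1$ and $\theta_3$ are the doublet and singlet phases. They also noticed that the charged Higgs mass and the singlet vev rise together, and that their argument fails for a very large singlet vev. Further scans are reported in Refs.~\cite{Branco,Hugonie}.

More is known about models with doublets alone. With two doublets, SCPV bounds the whole spectrum~\cite{Nebot,Nierste}, and one mass vanishes with the phase~\cite{DFU2,Mondal}. For any number of doublets, Mir\'o, Nebot and Queiroz~\cite{MNQ} showed that one charged and three neutral states stay at the electroweak scale; three doublet examples are worked out in Ref.~\cite{Camacho}. Their general argument treats the interactions as a perturbation of the mass terms. It gives no explicit constant, and does not cover singlets, whose cubic couplings can be arbitrarily large. They left the extension to other potentials as an open question.

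We treat the two problems together, for any number of doublets and singlets. Our main observation is that at given vevs a $4\times4$ block of the neutral mass matrix depends on the dimensionful couplings only through one charged mass. The maximization attempted by the scans can then be done analytically.

\section{NMSSM}

We start from the potential of Ref.~\cite{DFU1}, with real couplings,
\begin{align}
V={}&V_4+\lambda\mu(N+N^*)(|H_1|^2+|H_2|^2)+m_1^2|H_1|^2+m_2^2|H_2|^2+m_3^2|N|^2\nonumber\\
&+\big[m_6^2H_1H_2+m_7^2N^2-m_4NH_1H_2-\tfrac13m_5N^3+m_8^3N+\text{h.c.}\big],\label{pot}\\
V_4={}&\tfrac12\lambda_1|H_1|^4+\tfrac12\lambda_2|H_2|^4+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1H_2|^2\nonumber\\
&+(\lambda_5|H_1|^2+\lambda_6|H_2|^2)|N|^2+\lambda_7(H_1H_2N^{*2}+\text{h.c.})+\lambda_8|N|^4 .\nonumber
\end{align}
We have added the soft tadpole $m_8^3$, which is allowed once $Z_3$ is abandoned~\cite{Hugonie}. Our upper bounds hold with or without it, but the constructions which saturate them use it.

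The $\lambda_i$ are arbitrary, and so may include renormalization group running, except where we specify the \emph{supersymmetric values}
\begin{gather}
\lambda_1=\lambda_2=\tfrac14(g_1^2+g_2^2),\qquad\lambda_3=\tfrac14(g_2^2-g_1^2),\qquad\lambda_4=\lambda^2-\tfrac12g_2^2,\nonumber\\
\lambda_5=\lambda_6=\lambda^2,\qquad\lambda_7=-\lambda k,\qquad\lambda_8=k^2 .\label{susy}
\end{gather}
The vevs are $\langle H_1^0\rangle=v_1e^{i\theta_1}$, $\langle H_2^0\rangle=v_2$ and $\langle N\rangle=v_3e^{i\theta_3}$, with $v^2=v_1^2+v_2^2=(174\ \text{GeV})^2$ and $\tan\beta=v_2/v_1$.

This model belongs to the following class. There are $n$ doublets $\Phi_a$ of equal hypercharge, and any number of real singlets $X_i$, $Y_j$ with kinetic terms $(\partial X)^2+(\partial Y)^2$. The potential is a gauge invariant polynomial of degree four, with quartic part $V_4\ge0$. It is invariant under the CP transformation $(\Phi,X,Y)\to(\Phi^*,X,-Y)$. In the NMSSM, $\Phi_1$ is the conjugate of $H_1$, $\Phi_2=H_2$ and $N=X+iY$.

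We consider vacua which conserve electric charge, with $\langle\Phi^0\rangle=\phi\in\mathbb{C}^n$, $|\phi|=v$, $\langle X\rangle=x$ and $\langle Y\rangle=y$. CP violation is measured by $y$ and by $\eta\ge0$, where
\begin{equation}
4v^2\eta^2=v^4-|\phi^T\phi|^2,\qquad \sigma\equiv y^2/\eta^2 .
\end{equation}
In the NMSSM,
\[
\eta=\tfrac12v\sin2\beta\,|\sin\theta_1|,\qquad y=v_3\sin\theta_3 .
\]
We write $V_4(u,y)$ for the value of $V_4$ at neutral doublet fields $u$, with $X=0$ and $Y=y$. We let $\Lambda$ be the maximum of $V_4$ on the sphere $X=0$, $\sum_a\Phi_a^\dagger\Phi_a+Y^2=1$.

\section{Spontaneous CP violation and Higgs mass bounds}\label{results}

We state four results here and derive them in Section~\ref{proofs}. The upper bounds apply at every local minimum. The masses of the lightest physical neutral and charged scalars are $m_h$ and $M_{H^+}$.

\medskip\noindent\textbf{(A) Neutral bound.} \emph{If $\eta$ or $y$ is nonzero, then}
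\begin{equation}\label{A}
m_h^2\le B\equiv\inf_{\xi\in\mathbb{C}}\ \frac{4V_4(u_\xi,y)}{y^2+\eta^2|\xi|^2+|u_\xi|^4/v^2},\qquad u_\xi=\tfrac12(\phi^*-\xi\phi).
\end{equation}
\emph{Suppose both are nonzero and $B>0$. Keeping $V_4$ and the vevs fixed, the dimensionful couplings can be chosen to give a stationary point with $m_h^2$ arbitrarily close to $B$. In the NMSSM with $\lambda_4\le0$ this point is a local minimum, so $B$ is the least upper bound, whatever the phases.}

\medskip
For other quartic couplings the charged mass squared at this point might be negative. In every case the least upper bound over local minima is $\sup_{M^2>0}f(M^2)$, provided this is positive, where $f$ is the lowest eigenvalue of the explicit $4\times4$ form (\ref{master}) below.

Any choice of $\xi$ gives a bound. On the circle $|\xi|=1$ the least value of $|u_\xi|^2$ is $\bar\eta^2=\frac12(v^2-|\phi^T\phi|)$, which obeys $\bar\eta^2=\eta^2+\bar\eta^4/v^2\le2\eta^2$. Hence
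\begin{equation}\label{simple}
m_h^2\le4\Lambda\,(y^2+\bar\eta^2).
\end{equation}
In the NMSSM the choice $\xi=1$ gives
\begin{equation}\label{xi1}
m_h^2\le\frac{2\lambda_1p^2+4\lambda_5\,p\,y^2+4\lambda_8y^4}{y^2+\eta^2+p^2/v^2},\qquad p=v_1^2\sin^2\theta_1 .
\end{equation}

\medskip\noindent\textbf{(B) Charged bound.} \emph{If $\eta\ne0$, then}
\begin{equation}\label{B}
M_{H^+}^2\le4\Lambda v^2\Big(1+\frac{y^2}{\eta^2}\Big),
\end{equation}
\emph{and at least three physical neutral scalars have $m^2\le4\Lambda v^2(2+\sigma)$. For each $\sigma\ge0$, no smaller right hand side in (\ref{B}) is valid throughout the class.}

\medskip
The light states of Ref.~\cite{MNQ} therefore survive the addition of singlets with any masses, cubic couplings and CP even vevs. They can be lifted only if $|y|\gg\eta$.

For a numerical limit, take the canonical real field along which $V_4$ is largest. Its high energy elastic partial wave is $|a_0|=6\Lambda/32\pi$, so the tree level unitarity condition $|a_0|\le\frac12$ gives $\Lambda\le8\pi/3$. Thus $M_{H^+}\le1.01\sqrt{1+\sigma}$~TeV for any number of fields. For two doublets alone, the dedicated analysis of Ref.~\cite{Nierste} gives the stronger limit of 435~GeV.

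The other two results concern the NMSSM with the supersymmetric values (\ref{susy}). Define
\begin{gather*}
m_0^2=M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta,\qquad \ell_\pm=\lambda^2\pm\lambda k\sin2\beta\cos\theta_1,\\
w=\max(|k|m_0v,\ \ell_-v^2).
\end{gather*}

\noindent\textbf{(C) Charged mass window.} \emph{If $\eta\neq0$, then}
\begin{equation}\label{C}
\sigma(\ell_+v^2-w)-m_0^2\ \le\ M_{H^+}^2-M_W^2\ \le\ \sigma(\ell_+v^2+w).
\end{equation}

This accounts for the correlation between $M_{H^+}$ and $v_3$ seen in Ref.~\cite{DFU2}. It also explains the rule (\ref{rule}). Take $\lambda=k=0.5$, $2\le\tan\beta\le3$ and $200\le M_{H^+}\le800$~GeV, as in Ref.~\cite{DFU1}, and let $0<|\theta_1|\le0.1$. In GeV$^2$ we have $12080<\ell_+v^2<13630$, $w<7810$ and $m_0^2<8050$, so (\ref{C}) forces $1.5<\sigma<151$. Since $p\le1.25\,\eta^2$, Eq.~(\ref{xi1}) gives $m_h^2\le y^2+0.43\,\eta^2$. Therefore
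\begin{equation}\label{minrule}
m_h\le\min\big(1.14\,v_3|\sin\theta_3|,\ \ 860\ \text{GeV}\times|\sin\theta_1|\big).
\end{equation}
The second entry holds however large $v_3$ may be.

\medskip\noindent\textbf{(D) Global minima.} \emph{Let $0<|k|\le|\lambda|$, and take any vevs with $\eta,y\ne0$ and any $\epsilon>0$. There are soft terms for which these vevs are a global minimum of (\ref{pot}), with $M_{H^+}^2=M_W^2+\sigma\ell_+v^2$ and}
\begin{equation}\label{D}
m_h^2\ \ge\ \Big[\frac{y^2+\eta^2}{4k^2y^4}+\frac1{m_*^2}\Big]^{-1}-\epsilon,\qquad m_*^2=\min(M_Z^2,\lambda^2v^2).
\end{equation}

At fixed couplings, Eqs.~(\ref{xi1}) and (\ref{D}) agree in the limit $\eta\ll|y|\ll m_*/|k|$. The largest $m_h$ at a global minimum is then asymptotically $2|k|\,v_3|\sin\theta_3|$.

Table~\ref{tab} shows how close the two formulas are. In the first row the vevs and $M_{H^+}$ lie within the ranges of Ref.~\cite{DFU1}, so the limit of 3~GeV does not survive once all soft terms, including the tadpole, are free. The other rows show that (\ref{rule}) fails when the charged Higgs is allowed to be heavy.

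\begin{table}[ht]
\caption{Limits on the largest $m_h$ attainable at a global minimum, for $\lambda=k=0.5$ and $\tan\beta=2$. Masses and vevs are in GeV, and $M_{H^+}$ is the value in (D).}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\theta_1$&$\theta_3$&$v_3$&$M_{H^+}$&lower, Eq.~(\ref{D})&upper, Eq.~(\ref{xi1})\\ \hline
0.01&0.01&450&759&4.44&4.52\\
0.001&0.01&450&7550&4.49&4.51\\
0.01&0.01&4500&7550&39.9&45.1\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{The general argument}\label{proofs}

\paragraph{The mass matrix.}
We use the bilinears $K_{ab}=\Phi_b^\dagger\Phi_a$, familiar from the two doublet model~\cite{Ivanov}. CP sends $K$ to $K^*$. Fix $X=x$ and put $Y=sy$ with $s$ real. Gauge and CP invariance leave only
\begin{equation}\label{slice}
V=\cV(K,s^2)+\rho(K)+s\,\tau(K)+bs^2+\text{const}.
\end{equation}
Here $\cV(K,z)$ is a quadratic form in $(K,z)$, and $\cV(K,s^2)$ equals $V_4$ at $X=0$, $Y=sy$. The functions $\rho$ and $\tau$ are linear. Under $K\to K^*$, $\cV$ and $\rho$ are even and $\tau$ is odd. If $y=0$ nothing depends on $s$, but we may keep it as a dummy variable.

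The vacuum is at $K_0=\phi\phi^\dagger$, $s=1$. Define $\cM$ by $\delta V=\tr(\cM\,\delta K)$ there. A charged fluctuation $\chi$ gives $\delta K=\chi\chi^\dagger$, so $\cM$ is the charged mass matrix. Let $c$ be the derivative of $\cV(K_0,z)+bz$ at $z=1$, and let $J=\frac12(K_0-K_0^*)$. Stationarity in the doublets and in $s$, and differentiation of (\ref{slice}) along $J$, give respectively
\begin{equation}\label{stat}
\cM\phi=0,\qquad 2c+\tau(J)=0,\qquad \tr(\cM J)=2\cV(J,0)+\tau(J).
\end{equation}

Suppose $\eta\ne0$. The complex plane $\Pi$ spanned by $\phi$ and $\phi^*$ has an orthonormal basis with $\phi=ve_1$ and $\phi^*=\zeta e_1+2\eta e_2$, where $|\zeta|^2=v^2-4\eta^2$. Components below refer to this basis, and determinants are taken on $\Pi$. We have
\begin{equation}
J=\begin{pmatrix}2\eta^2&-\eta\zeta\\-\eta\zeta^*&-2\eta^2\end{pmatrix},\qquad\det J=-v^2\eta^2 .
\end{equation}
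Put $M^2=e_2^\dagger\cM e_2$. Since $e_2$ is orthogonal to the Goldstone direction, $M_{H^+}^2\le M^2$, with equality for two doublets. Define
\begin{equation}
F(\Delta,z)=\cV(\Delta,z)-\frac{M^2}{v^2}\det\Delta
\end{equation}
for hermitian matrices $\Delta$ on $\Pi$. The plane also has a real orthonormal basis, so each $\Delta$ is a real symmetric matrix plus a multiple of $J$. As $F$ is CP even, it has no cross term between $J$ and the other variables. From $\tr(\cM J)=-2\eta^2M^2$ and (\ref{stat}) we obtain
\begin{equation}\label{ctau}
c=-\tfrac12\tau(J)=F(J,0).
\end{equation}

Now take a neutral fluctuation $\delta=\delta_1e_1+\delta_2e_2$ and $s=1+t$. We choose $\delta_1$ real, which makes it orthogonal to the Goldstone mode. Then $K=K_0+D+\delta\delta^\dagger$, where $D=\phi\delta^\dagger+\delta\phi^\dagger$. Write the CP odd part of $D$ as $\alpha J$. Using $\det D=-v^2|\delta_2|^2$ and (\ref{ctau}), the second order part of (\ref{slice}) is
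\begin{align}
Q&=\delta^\dagger\cM\delta+\cV(D,2t)+t\,\tau(D)+ct^2\label{second}\\
&=F(D,2t)+(t^2-2\alpha t)F(J,0)=F(D-tJ,2t).\nonumber
\end{align}
The matrix $\Delta=D-tJ$ has
\begin{equation}\label{dict}
\tr\Delta=2v\delta_1,\qquad\Delta_{12}=v\delta_2^*+\eta\zeta t,\qquad\Delta_{22}=2\eta^2t,
\end{equation}
so it runs over all hermitian $2\times2$ matrices. We arrive at the exact formula
\begin{equation}\label{master}
Q=\cV\Big(\Delta,\frac{\Delta_{22}}{\eta^2}\Big)-\frac{M^2}{v^2}\det\Delta,\qquad
\|\Delta\|^2\equiv\delta_1^2+|\delta_2|^2+y^2t^2 ,
\end{equation}
where the norm is that of the kinetic terms. The dimensionful couplings enter only through $M^2$. Let $f(M^2)$ be the infimum of $Q/\|\Delta\|^2$. At a minimum $Q\ge0$, and $m_h^2\le f(M^2)$ by the variational principle.

As a check, for $y=0$ Eq.~(\ref{ctau}) reads $\eta^2M^2=-\cV(J,0)$. This reproduces the light charged mass of the $A_4$ model in Eq.~(32) of Ref.~\cite{Camacho}.

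\paragraph{The upper bounds.}
Choose $\Delta=2u_\xi u_\xi^\dagger$, where $u_\xi=\frac12(\zeta-\xi v)e_1+\eta e_2$. By (\ref{dict}), $t=1$, $\delta_1=|u_\xi|^2/v$ and $|\delta_2|=\eta|\xi|$. The determinant vanishes, so $Q=4V_4(u_\xi,y)$, and (\ref{A}) follows.

If $\eta=0$, then $J=0$, $c=0$ and $u_\xi\propto\phi$. The choice $\delta=|u_\xi|^2\phi/v^2$, $t=1$ has $\tau(D)=0$, and (\ref{second}) gives the same result directly.

For (\ref{B}), choose $\Delta=\operatorname{diag}(1+\sigma,1)$. A positive matrix of rank two is the bilinear $K$ of a charge breaking field configuration. The first term of $Q$ is thus a value of $V_4$ at $\sum\Phi_a^\dagger\Phi_a=2+\sigma$ and $Y^2=\sigma$. Hence
\[
0\le Q\le\Lambda(2+2\sigma)^2-(1+\sigma)M^2/v^2,
\]
and so $M^2\le4\Lambda v^2(1+\sigma)$.

For the three neutral states, use the three dimensional subspace $t=0$. There $\Delta=a_+P_+-a_-P_-$, with $a_\pm\ge0$ and rank one projectors $P_\pm$, and
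\[
(a_++a_-)^2=\Delta_{11}^2+4|\Delta_{12}|^2=4v^2\|\Delta\|^2 .
\]
Write $\cV(a_+P_++a_-P_-,0)=c_+a_+^2+2c_0a_+a_-+c_-a_-^2$. This is nonnegative for all $a_\pm\ge0$, and $c_\pm\le\Lambda$, so $c_0\ge-\Lambda$. Reversing the sign of $a_-$ gives $\cV(\Delta,0)\le\Lambda(a_++a_-)^2$. Also $-\det\Delta\le v^2\|\Delta\|^2$. Thus $Q\le(4\Lambda v^2+M^2)\|\Delta\|^2$ on the subspace, and the min-max principle gives the claim.

\paragraph{Saturation.}
Let $\eta,y\ne0$. We show first that every real value of $M^2$ occurs. On the slice of field space where the doublets lie in $\Pi$, $X=x$ and $Y=sy$, consider
\begin{equation}\label{normal}
U=F(K-K_s,\ s^2-1)+\frac{M^2}{v^2}\det K,\qquad K_s=\operatorname{Re}K_0+sJ .
\end{equation}
On expansion $U$ has the form (\ref{slice}) with the prescribed $\cV$. It is stationary at the vacuum, with charged mass squared $M^2$. The restriction of $V_4$ to the slice also has the form (\ref{slice}). We can therefore add CP invariant quadratic and cubic terms to $V_4$ so that $V=U$ on the slice, up to a constant.

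The gradient transverse to the slice is cancelled by adding real multiples of
\[
X_i-x_i,\qquad Y_\perp\,(y\cdot Y),\qquad \operatorname{Re}\Phi_\perp^\dagger\Phi_\parallel .
\]
Here $Y_\perp$ are the components orthogonal to $y$, while $\Phi_\parallel$ and $\Phi_\perp$ refer to real bases of $\Pi$ and its complement. These terms are CP invariant and vanish on the slice. The last set suffices for the doublets because the vevs of the two $\Phi_\parallel$ are linearly independent over the reals.

Finally add $\Omega\,(|X-x|^2+|Y_\perp|^2+|\Phi_\perp|^2)$. This changes only the transverse diagonal blocks of the mass matrices. As $\Omega\to\infty$ we get $m_h^2\to f(M^2)$ and $M_{H^+}^2\to M^2$.

The NMSSM contains all the terms needed. The function $\rho$ is set by $m_1^2,m_2^2,m_6^2$, the function $\tau$ by $m_4$, and $b$ by $m_3^2-2m_7^2$. The terms in $X$ are set by $m_8^3$ and $m_3^2+2m_7^2$.

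Next we use Finsler's theorem~\cite{Finsler}: if real quadratic forms $q_1,q_2$ satisfy $q_1>0$ at every nonzero vector where $q_2=0$, then $q_1-\gamma q_2$ is positive definite for some real $\gamma$. Take $0<B'<B$ and
\[
q_1=\cV(\Delta,\Delta_{22}/\eta^2)-B'\|\Delta\|^2,\qquad q_2=\det\Delta .
\]
A nonzero $\Delta$ with $\det\Delta=0$ is a real multiple either of some $u_\xi u_\xi^\dagger$ or of $\phi\phi^\dagger$, which is the limit $\xi\to\infty$. The hypothesis therefore holds by the definition of $B$, and $f(M^2)>B'$ for $M^2=\gamma v^2$.

In the NMSSM a fluctuation of $\theta_1$ alone has $Q=(\lambda_4+M^2/v^2)\,|\delta(H_1H_2)|^2$. If $\lambda_4\le0$, then $f(M^2)>0$ forces $M^2>0$. This completes (A).

To saturate (\ref{B}) for $\sigma>0$, take $V_4=\Lambda(\tr K+X^2+Y^2)^2$. Then
\[
Q=\Lambda\big(\Delta_{11}+(1+\sigma)\Delta_{22}\big)^2-\frac{M^2}{v^2}\big(\Delta_{11}\Delta_{22}-|\Delta_{12}|^2\big),
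\]
which is positive definite for all $0<M^2<4\Lambda v^2(1+\sigma)$.

For $\sigma=0$, take two doublets with $V_4=\Lambda[(\tr K)^2-(4-\epsilon)(\operatorname{Im}\Phi_1^\dagger\Phi_2)^2]$, and put $M^2=(4-\epsilon)\Lambda v^2$ with $\epsilon>0$ small. Then $F=\Lambda[(\tr\Delta)^2-(4-\epsilon)\det S]$, where $S$ is the CP even part of $\Delta$. This is positive definite in $S$, so (\ref{normal}) is independent of $s$ and has the required minimum. This completes (B).

\paragraph{Supersymmetric couplings.}
With the values (\ref{susy}),
\begin{equation}
\cV(K,z)=G(K)+\frac{M_W^2}{v^2}\det K+y^2z\,\tr(LK)+k^2y^4z^2,
\end{equation}
where, in terms of the fields,
\begin{align*}
G(K)&=\frac{M_Z^2}{4v^2}\big(|H_1|^2-|H_2|^2\big)^2+\lambda^2|H_1H_2|^2,\\
\tr(LK)&=\lambda^2\big(|H_1|^2+|H_2|^2\big)+2\lambda k\operatorname{Re}H_1H_2 .
\end{align*}
The form $G$ depends only on the traceless part of its argument, and $G(e_1e_1^\dagger)=m_0^2/4v^2$. The matrix $L$ has $L_{11}=\ell_+$, $L_{22}=\ell_-$ and $\det L=\lambda^2(\lambda^2-k^2)$.

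For $\Delta=\operatorname{diag}(q,1)$, Eq.~(\ref{master}) becomes
\[
v^2Q=\tfrac14m_0^2(q-1)^2+(M_W^2-M^2)\,q+\sigma v^2(\ell_+q+\ell_-)+k^2\sigma^2v^2 .
\]
This must be nonnegative for all real $q$. The condition on the discriminant is
\begin{align*}
\big|M^2-M_W^2+\tfrac12m_0^2-\sigma\ell_+v^2\big|&\le m_0\sqrt{\tfrac14m_0^2+\sigma\ell_-v^2+\sigma^2k^2v^2}\\
&\le\tfrac12m_0^2+\sigma w,
\end{align*}
which gives (C).

For (D), put $M^2=M_W^2+\sigma\ell_+v^2$ in (\ref{normal}) and write $z=s^2-1$. We have $\det K_s=-v^2\eta^2z$ and $\tr(LK_s)=\ell_+v^2$. For $2\times2$ matrices, $\det(A+C)=\det A+\tr(A\operatorname{adj}C)+\det C$. These relations give
\begin{gather}
U=G(K-K_s)+k^2y^4z^2+\frac{M_W^2}{v^2}\det K+\tr(PK),\label{sos}\\
P=y^2zL+\sigma\ell_+\operatorname{adj}K_s,\qquad \det P=y^4z^2\det L\ge0 .\nonumber
\end{gather}
Since $z\ge-1$, we have $\tr P\ge\sigma(\ell_+v^2-2\lambda^2\eta^2)$. This is nonnegative, because
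\[
\ell_+\ge\lambda^2(1-\sin2\beta\,|\cos\theta_1|)\ge\tfrac12\lambda^2\sin^22\beta\,\sin^2\theta_1=2\lambda^2\eta^2/v^2 .
\]
So $P$ is positive semidefinite, and every term of (\ref{sos}) is nonnegative.

At a zero of $U$ we need $s=\pm1$, and by CP we may take $s=1$. Then $G=0$ makes $K-K_0$ a multiple of the identity, and $\tr(PK)=\sigma\ell_+v^2K_{22}=0$ makes that multiple vanish. On the slice $X=x$, the only global minima are thus the gauge orbits of the vacuum and of its CP image.

Dropping the last two terms of (\ref{sos}) and expanding to second order gives
\[
Q\ge m_*^2d^2/v^2+4k^2y^4t^2,\qquad d^2=\tfrac14(\Delta_{11}-\Delta_{22})^2+|\Delta_{12}|^2,
\]
where we used that $d$ is the same in every orthonormal basis. By (\ref{dict}),
\[
v\,(\delta_1,\delta_2^*)=\big(\tfrac12(\Delta_{11}-\Delta_{22}),\ \Delta_{12}\big)+t\,(2\eta^2,-\eta\zeta),
\]
and the vector multiplying $t$ has length $v\eta$. Hence $\|\Delta\|\le d/v+|t|\sqrt{y^2+\eta^2}$. The Cauchy--Schwarz inequality now gives
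\[
\|\Delta\|^2\le\Big[\frac1{m_*^2}+\frac{y^2+\eta^2}{4k^2y^4}\Big]\,Q,
\]
which is (\ref{D}) for large $\Omega$.

It remains to exclude deeper minima with $X\neq x$. Normalize $V=0$ at the vacuum, and choose $\Omega_0$ so large that the two orbits are strict local minima. For $\lambda k\ne0$, $V_4$ is the sum of the $D$ terms, $|\lambda H_1H_2-kN^2|^2$ and $\lambda^2|N|^2(|H_1|^2+|H_2|^2)$, and it vanishes only at the origin. At $\Omega=\Omega_0$, the points outside the two orbits with $V\le0$ therefore form a compact set. This set misses the slice, so $|X-x|$ has a positive lower bound on it. A sufficiently large $\Omega$ then makes $V$ positive there, which completes (D).

\section{Discussion}

For $|\xi|=1$ the trial direction in (\ref{A}) joins the vacuum to a hypercharge rotation of its CP image. This is the direction considered in Ref.~\cite{DFU1}, and along it the potential is exactly a symmetric double well. That special case, which suffices for (\ref{simple}) and (\ref{xi1}), amounts to applying to CP the reflection argument of Comelli and Espinosa~\cite{CE}. The limit $\xi\to\infty$ is the usual electroweak bound $m_h^2\le4V_4(\phi,0)/v^2$~\cite{CE,LW}. The new ingredient is Eq.~(\ref{master}). It extends the bound to all complex $\xi$, decides when no further improvement is possible, and controls the charged mass.

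Our results are exact for quartic potentials. They include radiative corrections only as far as these are absorbed in the couplings. We have not shown that the bounds are saturated when $m_8=0$. For global minima the largest $m_h$ is located only between (\ref{D}) and (\ref{A}), and squark and slepton directions have not been considered.

We conclude that the light Higgs of weak SCPV is governed by the CP odd vevs $\eta$ and $y$, and that their ratio limits the charged Higgs mass. With a small doublet phase, the light neutral state can be avoided only through a singlet vev whose imaginary part is of order $m_h/2\sqrt\Lambda$ or more. For the NMSSM couplings used in the earlier scans, this also requires a charged Higgs far heavier than those scans allowed.

\end{document}
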